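\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\numberwithin{equation}{section}

\def\gr{\operatorname{gr}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}

\begin{document}

\title[A short proof of a perturbation theorem]{A short proof of the perturbation theorem for generalized Cohen-Macaulay local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(R,\mm)$ be a generalized Cohen-Macaulay local ring and $I$ an ideal generated by part of a system of parameters. Quy and V.~D.~Trung found an explicit number $N$ such that adding elements of $\mm^N$ to the generators of $I$ does not change the Hilbert function of $R/I$. We give a short self-contained proof, by reduction to a Cohen-Macaulay ring of dimension one. The proof also lowers the bound to $N=e(R/I)+I(R)+1$, where $e(R/I)$ is the multiplicity and $I(R)$ is the Buchsbaum invariant.
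\end{abstract}

\maketitle

\section{Introduction}

This note is motivated by a theorem of Quy and V.~D.~Trung \cite{QT1}, which says how accurately the equations of a singularity must be known in order to determine its Hilbert function.

The problem goes back to Srinivas and Trivedi \cite{ST1}. They proved that the Hilbert function of $R/(f_1,\ldots,f_r)$ is unchanged when terms of sufficiently high order are added to the $f_i$, provided that the sequence is filter regular and the quotient is generalized Cohen-Macaulay. The hypothesis on the quotient was later removed by Ma, Quy and Smirnov \cite{MQS}, who also asked how high the order has to be.

\begin{Notation}
Given elements $f_1,\ldots,f_r$ of a local ring $(R,\mm)$ and $I=(f_1,\ldots,f_r)$, we write $C_N(I)$ for the set of ideals $(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r)$ with $\varepsilon_1,\ldots,\varepsilon_r\in\mm^N$.
\end{Notation}

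Suppose that $f_1,\ldots,f_r$ is part of a system of parameters, and put $s=\dim R/I$. For Cohen-Macaulay $R$, the order $s!\,e(R/I)+2$ suffices by \cite{ST2}. The main theorem of \cite{QT1} extends this as follows; the Buchsbaum invariant $I(-)$ is recalled in Section 2.

\begin{Theorem}[{\cite[Theorem 1.4]{QT1}}]\label{old}
If $R$ is generalized Cohen-Macaulay and
$$N=s!\,\big(e(R/I)+I(R/I)\big)+(s+1)I(R)+1,$$
then $R/I_N$ has the same Hilbert function as $R/I$ for each $I_N\in C_N(I)$.
\end{Theorem}

The proof in \cite{QT1} combines Vasconcelos' bound for reduction numbers in terms of the homological degree \cite{V}, the formula for the Hilbert function of a standard parameter ideal \cite{T}, Huneke's theorem on $d$-sequences \cite{H}, and a separate theorem on the stability of local cohomology.

Later work has treated filter regular sequences in arbitrary local rings. Quy and N.~V.~Trung \cite{QT2} obtained a bound in terms of Artin-Rees numbers and Loewy lengths, which was refined by Tan \cite{Ta}. Very recently, Tan and V.~D.~Trung \cite{TT} used monic equations on deficiency modules, together with $d$-sequences, to give bounds that depend only on $R/I$ when $s>0$. In the setting of Theorem \ref{old} their bound is $(2s+1)\big(e(R/I)+I(R/I)\big)$. It does not involve $I(R)$, but it can exceed the number in Theorem \ref{old}.

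Our main result is the following.

\begin{Theorem}\label{main}
Suppose that $(R,\mm)$ is generalized Cohen-Macaulay and that $f_1,\ldots,f_r$ is part of a system of parameters of $R$. Put $I=(f_1,\ldots,f_r)$, and let
$$N\ge e(R/I)+I(R)+1.$$
Then the following hold for each $I_N\in C_N(I)$.
\begin{enumerate}
\item $\gr_\mm(R/I_N)\cong\gr_\mm(R/I)$. In particular, $R/I_N$ and $R/I$ have the same Hilbert function.
\item $\ell(H^i_\mm(R/I_N))=\ell(H^i_\mm(R/I))$ for $i<\dim R/I$.
\end{enumerate}
\end{Theorem}

The number in Theorem \ref{old} is at least $e(R/I)+I(R)+1$, so (1) contains that theorem. Assertion (2) is \cite[Theorem 1.5]{QT1}. It is not needed for (1), and we include it because it follows from the same induction.

Let us describe the method. Everything rests on the inclusion
\begin{equation}\label{key}
\mm^{I(R)}\,(\mm^{n+e}:f)\subseteq\mm^n\qquad\text{for all } n\ge0,
\end{equation}
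where $f$ is a parameter element and $e=e(R/fR)$. In a Cohen-Macaulay ring of dimension one this is elementary. We reach such a ring by localizing the Rees algebra of a minimal reduction of $\mm$, and one Koszul complex brings us back to $R$ at the cost of the factor $\mm^{I(R)}$. None of the four ingredients of \cite{QT1} listed above is used. We rely only on basic facts about multiplicities, Koszul homology and local cohomology.

Several ideas are borrowed. Changing one generator at a time, and controlling the change through the ideals $\mm^n:f$, comes from \cite[Section 3]{MQS}. The comparison of initial forms in Proposition \ref{one} follows \cite[Proposition 3.2]{QT2}, and the argument for (2) is that of \cite[Section 3]{QT1}. Reading $e(R/fR)$ on a one-dimensional localization of a blow-up is in the spirit of Rees' degree functions \cite{Re}. The two lemmas of Section 2 are classical, and we include their proofs. As far as we know, the inclusion \eqref{key} and the bound in Theorem \ref{main}(1) are new.

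Section 2 contains the background material. We establish \eqref{key} in Section 3 and deduce Theorem \ref{main} in Section 4.

\section{Preliminaries}

All local rings are Noetherian. We write $\ell$ for length and $e(R)$ for the multiplicity of $(R,\mm)$ with respect to $\mm$; thus $e(R)=\ell(R)$ if $\dim R=0$. The Hilbert function of $R$ is $n\mapsto\ell(R/\mm^{n+1})$. It determines $\dim R$ and $e(R)$. A \emph{parameter element} is an element $f\in\mm$ with $\dim R/fR=\dim R-1$.

A local ring $R$ of dimension $d$ is \emph{generalized Cohen-Macaulay} if the numbers $h_i=\ell(H^i_\mm(R))$ are finite for $i<d$. Its \emph{Buchsbaum invariant} is then
$$I(R)=\sum_{i=0}^{d-1}\binom{d-1}{i}h_i\ \ge\ h_0+\cdots+h_{d-1}.$$

\begin{Remark}\label{facts}
Let $f$ be a parameter element of a generalized Cohen-Macaulay ring $R$. Then $0:f$ has finite length (see \cite{T}). Hence the sequence $0\to R/(0:f)\xrightarrow{f}R\to R/fR\to0$ induces exact sequences
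\begin{equation}\label{lc}
0\to H^i_\mm(R)/fH^i_\mm(R)\to H^i_\mm(R/fR)\to(0:_{H^{i+1}_\mm(R)}f)\to0.
\end{equation}
So $\ell(H^i_\mm(R/fR))\le h_i+h_{i+1}$ for $i<d-1$. It follows that $R/fR$ is generalized Cohen-Macaulay, and Pascal's rule gives $I(R/fR)\le I(R)$. By iteration, the same holds for the quotient by any part of a system of parameters.
\end{Remark}

The first lemma is a special case of a result of Roberts and Schenzel; see \cite[Theorem 8.1.2]{BH}.

\begin{Lemma}\label{complex}
Let $R$ be generalized Cohen-Macaulay of dimension $d\ge1$. Let $F:0\to F_d\to\cdots\to F_0\to0$ be a complex of finitely generated free $R$-modules whose homology has finite length. Then $\mm^{I(R)}H_1(F)=0$.
\end{Lemma}

\begin{proof}
Let $B_i$ be the image of $F_{i+1}\to F_i$ and put $C_i=F_i/B_i$. The surjection $C_{i+1}\to B_i$ has kernel $H_{i+1}(F)$, so $H^i_\mm(B_i)\cong H^i_\mm(C_{i+1})$ for $i\ge1$. Hence $0\to B_i\to F_i\to C_i\to0$ gives exact sequences
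$$H^{i-1}_\mm(F_i)\to H^{i-1}_\mm(C_i)\to H^i_\mm(C_{i+1})\qquad(1\le i\le d).$$
The left term is killed by $\mm^{h_{i-1}}$, and $C_{d+1}=0$. Therefore $\mm^{h_0+\cdots+h_{d-1}}$ kills $H^0_\mm(C_1)$, which contains $H_1(F)$.
\end{proof}

The second lemma is a form of the familiar bound for reduction numbers in dimension one. It is proved by blowing up the maximal ideal, as in \cite{L}.

\begin{Lemma}\label{curve}
Let $(T,\nn)$ be a Cohen-Macaulay local ring of dimension one, and let $xT$ be a reduction of $\nn$. If $f\in\nn$ and $\ell(T/fT)\le e$, then $\nn^{n+e}:f\subseteq x^nT$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
Both $x$ and $f$ are nonzerodivisors. The modules $B_i=x^{-i}\nn^i\subseteq T[1/x]$ increase with $i$. Since $xT$ is a reduction of $\nn$, they are eventually equal to a ring $B$. The module $B/T\cong fB/fT$ has finite length, so computing $\ell(B/fT)$ in two ways gives $\ell(B/fB)=\ell(T/fT)\le e$.

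Hence $B_i+fB=B_{i+1}+fB$ for some $i\le e$. Multiplying repeatedly by $B_1$ shows that $B_i+fB=B$, and so $B_e=B$ by Nakayama's lemma. Since $\nn^e\subseteq fT$, we obtain
$$\nn^{n+e}=x^{n+e}B_{n+e}=x^{n+e}B_e=x^n\nn^e\subseteq x^nfT.$$
Now cancel $f$.
\end{proof}

\section{Colon ideals of powers of the maximal ideal}

In this section $(R,\mm,k)$ is a generalized Cohen-Macaulay ring of dimension $d\ge1$. We begin with the lemma that will take us from the blow-up back to $R$.

\begin{Lemma}\label{back}
Let $Q$ be generated by a system of parameters $x_1,\ldots,x_d$, and let $h\in Q^m\setminus\mm Q^m$. Then $\mm^{I(R)}(Q^{n+m}:h)\subseteq Q^n$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
Let $P=R[X_1,\ldots,X_d]$ and $\mathfrak X=(X_1,\ldots,X_d)$. Write $h=G(x_1,\ldots,x_d)$, where $G\in P$ is a form of degree $m$ whose image in $k[X_1,\ldots,X_d]$ is nonzero. Multiplication by $G$ is a map $P/\mathfrak X^n\to P/\mathfrak X^{n+m}$ of finitely generated free $R$-modules, and it is injective modulo $\mm$. So we have an exact sequence of $P$-modules
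$$0\to P/\mathfrak X^n\xrightarrow{\,G\,}P/\mathfrak X^{n+m}\to M\to0$$
in which $M$ is $R$-free. Let $F$ be the Koszul complex of $X_1-x_1,\ldots,X_d-x_d$ on $M$. The long exact sequence of Koszul homology contains
$$H_1(F)\to R/Q^n\xrightarrow{\,h\,}R/Q^{n+m}.$$
Now $F$ is a complex of length $d$ of finitely generated free $R$-modules. Its homology is killed by $\mathfrak X^{n+m}$ and by each $X_i-x_i$, hence by $Q^{n+m}$. By Lemma \ref{complex}, $\mm^{I(R)}$ kills $H_1(F)$, and therefore also its image $(Q^{n+m}:h)/Q^n$.
\end{proof}

We can now prove \eqref{key}.

\begin{Theorem}\label{colon}
Let $f$ be a parameter element of $R$ and $e=e(R/fR)$. Then $\mm^{I(R)}(\mm^{n+e}:f)\subseteq\mm^n$ for all $n\ge0$.
\end{Theorem}

\begin{proof}
The faithfully flat extension $R\to R[Y]_{\mm R[Y]}$ changes neither $e$ nor $I(R)$, so we may assume that $k$ is infinite. Then $\mm$ has a reduction $Q$ generated by a system of parameters $x=x_1,x_2,\ldots,x_d$ \cite[Theorem 14.14]{M}. Let
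$$A=R[Qt]=\bigoplus_{m\ge0}Q^mt^m,\qquad\pp=\mm A.$$
A system of parameters is analytically independent \cite[Theorem 14.5]{M}, so $A/\pp$ is the polynomial ring over $k$ on the classes of $x_1t,\ldots,x_dt$. Thus $\pp$ is prime, $T=A_\pp$ is local with maximal ideal $\mm T$, and $xt$ is a unit of $T$. The relations $x_i\cdot xt=x\cdot x_it$ give $QT=xT$. Moreover $x$ is a nonzerodivisor of $T$, because $x$ and $xt$ have the same annihilator in $A$. Hence $T$ is Cohen-Macaulay of dimension one, and $xT$ is a reduction of $\mm T$.

\medskip
\noindent{\bf Claim.} $\ell(T/fT)\le e$.

\begin{proof}[Proof of the Claim]
Consider the graded module $E=A/(fA+Q^{e+1}A)$. Its component $E_m$ is the cokernel of $f$ on $Q^m/Q^{m+e+1}$. The kernel and the cokernel of an endomorphism of a module of finite length have the same length, so
$$\ell(E_m)=\ell(0:_{Q^m/Q^{m+e+1}}f)\le\ell(0:_{R/Q^{m+e+1}}f)=\ell\big(R/(fR+Q^{m+e+1})\big).$$
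Divide by $m^{d-1}/(d-1)!$ and let $m\to\infty$. The right side tends to $e$, since $\dim R/fR=d-1$ and $Q$ is a reduction of $\mm$. The left side tends to $\ell_T(E_\pp)$. Indeed, the factors of the finite filtration $\{\pp^iE\}$ are graded modules over the polynomial ring $A/\pp$, and their ranks add up to $\ell_T(E_\pp)$.

Thus $E_\pp=T/(f,x^{e+1})T$ has length at most $e$. It follows that $\mm^eT\subseteq fT+\mm^{e+1}T$, so $\mm^eT\subseteq fT$ by Nakayama's lemma. Hence $E_\pp=T/fT$, which proves the Claim.
\end{proof}

Now let $g\in\mm^{n+e}:f$. By the Claim and Lemma \ref{curve}, the image of $g$ in $T$ lies in $x^nT=Q^nT$. So the graded ideal $Q^nA:_Ag$ contains a homogeneous element $ht^m$ outside $\pp$. This means that $h\in Q^m\setminus\mm Q^m$ and $hg\in Q^{n+m}$. Lemma \ref{back} gives $\mm^{I(R)}g\subseteq Q^n\subseteq\mm^n$.
\end{proof}

\section{Hilbert function and local cohomology under small perturbations}

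We first treat a single element.

\begin{Proposition}\label{one}
Let $f$ be a parameter element of a generalized Cohen-Macaulay ring $(R,\mm)$ of dimension $d\ge1$. Put $e=e(R/fR)$, and let $f'=f+\varepsilon$ with $\varepsilon\in\mm^{e+I(R)+1}$. Then $\gr_\mm(R/f'R)\cong\gr_\mm(R/fR)$, and $\ell(H^i_\mm(R/f'R))=\ell(H^i_\mm(R/fR))$ for $i<d-1$.
\end{Proposition}

\begin{proof}
For all $g\in R$ and $n\ge0$ we have
$$gf\in\mm^n\ \Longrightarrow\ g\varepsilon\in\mm^{n+1}.$$
This is clear for $n<e$. For $n\ge e$, Theorem \ref{colon} gives $\mm^{I(R)}g\subseteq\mm^{n-e}$, and we multiply by $\mm^{e+1}$.

Consequently, if $gf\ne0$, then $gf$ and $gf'$ have the same initial form in $\gr_\mm(R)$. If $gf=0$, then $gf'=g\varepsilon=0$ by Krull's intersection theorem. So $fR$ and $f'R$ have the same ideal of initial forms. The quotient of $\gr_\mm(R)$ by this ideal is both $\gr_\mm(R/fR)$ and $\gr_\mm(R/f'R)$.

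In particular, $f'$ is a parameter element. Since $\varepsilon$ kills $H^i_\mm(R)$ for $i<d$, the outer terms of \eqref{lc} are the same for $f$ and $f'$ when $i<d-1$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $I_N=(f_1',\ldots,f_r')$ with $f_j'-f_j\in\mm^N$, and set
$$I^{(j)}=(f_1',\ldots,f_j',f_{j+1},\ldots,f_r)\qquad(0\le j\le r).$$
We show by induction on $j$ that (1) and (2) hold with $I^{(j)}$ in place of $I_N$. This is trivial for $I^{(0)}=I$.

Suppose that it holds for $j-1$. Then $R/I^{(j-1)}$ has the same dimension and multiplicity as $R/I$. In particular, the $r$ listed generators of $I^{(j-1)}$ are part of a system of parameters. By Remark \ref{facts}, the ring
$$S=R/(f_1',\ldots,f_{j-1}',f_{j+1},\ldots,f_r)$$
is generalized Cohen-Macaulay with $I(S)\le I(R)$. Moreover $f_j$ is a parameter element of $S$, and $S/f_jS=R/I^{(j-1)}$. Hence $N\ge e(S/f_jS)+I(S)+1$, and Proposition \ref{one} carries (1) and (2) over to $S/f_j'S=R/I^{(j)}$. The case $j=r$ is the theorem.
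\end{proof}

We end with two examples concerning the size of the bound.

\begin{Remark}
(1) For Cohen-Macaulay $R$ the bound is $e(R/I)+1$, and it cannot be lowered in any dimension. Indeed, let $R=k[[x_1,\ldots,x_d]]$ and $f=x_1^e$. Then $e(R/fR)=e$, and adding $-x_1^e\in\mm^e$ to $f$ changes the Hilbert function.

(2) The term $I(R)$ cannot be omitted. Let $R=k[[x,y,z]]/(xz,yz,z^{a+1})$ with $a\ge2$, and let $f=x$. Then $I(R)=a$ and $e(R/fR)=1$. The rings
$$R/(x)\cong k[[y,z]]/(yz,z^{a+1})\quad\text{and}\quad R/(x+z^{a-1})\cong k[[y,z]]/(yz,z^a)$$
have different Hilbert functions, so no $N<I(R)$ works.
\end{Remark}

\end{document}
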